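# When does a difference field have a κ-closure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzidakis gave sufficient conditions for an algebraically closed difference field of characteristic 0 to have a unique $\kappa$-closure. She conjectured that in characteristic $p$ such closures exist only in trivial cases. We prove in ZFC that her conditions are necessary. We prove an existence and uniqueness theorem valid in all characteristics, which refutes the conjecture whenever $\kappa^{<\kappa}=\kappa$. When $\kappa^{<\kappa}>\kappa$ we prove the conjecture under a combinatorial hypothesis. It follows that the conjecture for $\kappa=\aleph_1$ is independent of ZFC, and that under GCH it holds exactly for singular $\kappa$.

## 1. Introduction

A *difference field* is a field with an automorphism $\sigma$. Throughout, $K$ is an algebraically closed difference field, $\kappa$ is an uncountable cardinal, and *small* means of cardinality $<\kappa$.

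A difference field is *$\kappa$-closed* if it is a $\kappa$-saturated model of ACFA. Equivalently, it solves every small system of difference equations that is solvable in an extension. A *$\kappa$-closure* of $K$ is a $\kappa$-closed extension that $K$-embeds into every $\kappa$-closed extension of $K$.

### Previous results

Chatzidakis [C1, Theorems 3.14 and 3.17, Remark 3.18] showed that in characteristic 0, $K$ has a unique $\kappa$-closure if its fixed field $F_0=\mathrm{Fix}(K)$ satisfies one of the following:

- **(I)** $F_0$ is a $\kappa$-saturated pseudofinite field;
- **(II)** $|F_0|<\kappa=\kappa^{<\kappa}$.

Case (I) also holds for $\kappa=\aleph_\epsilon$, that is, for saturation over algebraic closures of finite sets. In [C2] she proved the necessity of her hypothesis on the fixed field under GCH, leaving open the case where $\kappa=\aleph_\epsilon$ and $F_0$ has finite transcendence degree. For positive characteristic she conjectured:

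> $(\mathrm{Conj}_\kappa)$ If $K$ has characteristic $p>0$ and has a $\kappa$-closure, then $|K|<\kappa$ or $K$ is $\kappa$-closed.

Usvyatsov [U1, U2, U3] extended the existence theorem to theories that are fully stable over a predicate. This covers characteristic 0, and [U3] records characteristic $p$ as open.

### New results

**Theorem A.** *In any characteristic, if $K$ has a $\kappa$-closure then $\mathrm{Fix}(K)$ satisfies (I) or (II). Hence in characteristic 0, $K$ has a $\kappa$-closure if and only if (I) or (II) holds.*

*Likewise, let $F_0$ be relatively algebraically closed in a pseudofinite field. The theory of that field has a $\kappa$-prime model over $F_0$ if and only if (I) or (II) holds.*

*These statements also hold for $\kappa=\aleph_\epsilon$, with (II) deleted.*

Call $K$ *locally small* if, for each finite $C\subseteq K$, fewer than $\kappa$ elements of $K$ are transformally algebraic over $C$. There are such fields of every infinite cardinality.

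**Theorem B.** *Suppose $\kappa^{<\kappa}=\kappa$. In any characteristic, every locally small $K$ has a $\kappa$-closure, unique up to $K$-isomorphism.*

For a cardinal $\lambda$, consider the following statement.

> $(*)_\lambda$ There is a bilinear form on an $\mathbb F_p$-space of dimension $\lambda$ that does not vanish on $X\times Y$ for any two subspaces $X,Y$ of dimension $\lambda$.

**Theorem C.** *Suppose $\lambda=\kappa^{<\kappa}>\kappa$. If $\kappa$ is singular, suppose also that $\lambda=\kappa^+$. If $(*)_\lambda$ holds, then a field $K$ of characteristic $p$ has a $\kappa$-closure only if it is already $\kappa$-closed.*

*For this $\lambda$, the hypothesis $(*)_\lambda$ holds in each of these cases:*

1. *$\lambda$ is the successor of a regular cardinal;*
2. *$\lambda$ is regular and not weakly compact in $L$;*
3. *$\lambda=2^{\aleph_0}$ is a successor cardinal;*
4. *$\lambda=\kappa^+=2^\kappa$.*

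**Corollary D.** *$(\mathrm{Conj}_\kappa)$ fails whenever $\kappa^{<\kappa}=\kappa$, with counterexamples in every positive characteristic and every cardinality $\ge\kappa$. Under GCH it holds exactly when $\kappa$ is singular. The statement $(\mathrm{Conj}_{\aleph_1})$ is false under CH and true when $2^{\aleph_0}$ is any larger successor cardinal, so it is independent of ZFC.*

The classification is complete in characteristic 0 but not in characteristic $p$. There, Theorem B gives only a sufficient condition, and I do not know whether the extra set-theoretic hypotheses in Theorem C can be removed.

## 2. Preliminaries

We work in a monster model $\mathbb U$ of ACFA containing $K$. We use the following facts from [CH1].

- The set $\mathrm{acl}(C)$ is the algebraic closure of the difference field generated by $C$.
- Isomorphisms between acl-closed subsets of models are elementary. Difference field extensions of an acl-closed set $E$ embed into $\mathbb U$ over $E$.
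- The theory is supersimple and eliminates imaginaries. Independence is algebraic independence of acl-closures.
- Tuples of the same length that are transformally independent over $C$ have the same type over $C$.

We also use the following theorem of Babbitt [Co, Chapter 7; CH1, §2].

**Babbitt's theorem.** *Let $\sigma_1,\sigma_2$ extend the automorphism of a difference field $L$ to $L^{alg}$. The union of the finite separable $\sigma_i$-stable extensions of $L$, called the core, is Galois over $L$ and independent of $i$. If $\sigma_1,\sigma_2$ are conjugate over $L$ on the core, then they are conjugate over $L$ on $L^{alg}$.*

The next lemma isolates an argument from [C1, Lemma 3.2].

**Lemma 2.1.** *Let $L$ be acl-closed and let $q$ be a 1-type over a small subset of $L$. Then $q$ has a realisation $b$ with the following property: for every $x\in\mathrm{acl}(Lb)\setminus L$, there is a small acl-closed $C\subseteq L$ such that $L$ omits $\mathrm{tp}(x/C)$.*

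*Proof.* Choose $b\models q$ with $\mathrm{SU}(b/L)$ minimal. Given $x$, choose a small acl-closed $C\subseteq L$ containing the domain of $q$, with $x\in\mathrm{acl}(Cb)$ and $b$ independent from $L$ over $C$.

Suppose $x'\in L$ realises $\mathrm{tp}(x/C)$. Choose $b'$ with $b'x'\equiv_C bx$. Then $x'\in(\mathrm{acl}(Cb')\cap L)\setminus C$. Hence $\mathrm{SU}(b'/L)<\mathrm{SU}(b'/C)=\mathrm{SU}(b/L)$, a contradiction. ∎

The following lemma is standard; compare [CH1, 1.9].

**Lemma 2.2.** *Let $T$ be algebraically independent over an algebraically closed field $E$. Put $\Omega_S=E(S)^{alg}$ for $S\subseteq T$. Then*
$$\Omega_S\cap(\Omega_{S_1}\cdots\Omega_{S_n})=\Omega_{S\cap S_1}\cdots\Omega_{S\cap S_n}.$$

*Proof.* Let $c$ lie in the left side. Some formula says that $c$ is a given rational expression in roots of given polynomials over the rings $E[S_j]$, and that these polynomials have nonzero leading coefficients. The field type of $T\setminus S$ over $\Omega_S$ is finitely satisfiable in $E$. So we may replace the parameters from $T\setminus S$ in this formula by elements of $E$. This puts $c$ in the right side. The other inclusion is clear. ∎

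In particular, each $c\in\Omega_T$ has a *support* $\mathrm{supp}(c)$, the least finite $w$ with $c\in\Omega_w$.

## 3. Proof of Theorem A

In this section we allow $\kappa=\aleph_\epsilon$. In that case small sets are finite, and $\kappa$ as a cardinal means $\aleph_0$.

We construct two $\kappa$-saturated pseudofinite fields, one by random choices and one by Baire-generic choices. We then show that little can embed into both. The use of quadratic extensions to distinguish types follows [Du, C2].

Let $\mathbb F$ be the prime field, and let $P_n$ ($n<\omega$) be distinct monic irreducible polynomials over $\mathbb F$. For $d$ transcendental over $\mathbb F$, put
$$Q_n(d)=\begin{cases}Y^2-P_n(d)&\text{in characteristic}\neq2,\\ Y^2+Y+1/P_n(d)&\text{in characteristic }2.\end{cases}$$
Say that $d$ is *balanced* in a field $F$ if the set of $n$ for which $Q_n(d)$ has a root in $F$ has density $1/2$. Elementary embeddings preserve this property and its negation.

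Use the notation of Lemma 2.2 with $E=\mathbb F^{alg}$. For finite $w\subseteq T$, let $\partial_w$ be the compositum of the fields $\Omega_v$ with $v\subsetneq w$.

**Lemma 3.1.** *Suppose $d$ has support $w$ and $|w|\ge2$. For some $n_0$, the splitting fields of the $Q_n(d)$ with $n\ge n_0$ are linearly disjoint quadratic extensions of $\partial_w(d)$.*

*Proof.* Let $L=\mathbb F^{alg}(w,d)$. In characteristic $p$, write $d=e^{p^m}$ with $e\in L\setminus L^p$. In characteristic 0, put $e=d$. Then $Q_n(d)$ and $Q_n(e)$ have the same splitting field over $L$.

For each $i\in w$, the set $\{e\}\cup(w\setminus\{i\})$ is a transcendence basis of $L$. Choose a smooth affine variety $V$ with function field $L$ such that each of these bases defines a quasi-finite morphism $V\to\mathbb A^{|w|}$, and such that the differential of $e$ vanishes nowhere.

The set $e(V)$ is cofinite, so for all large $n$ it contains a root $a_n$ of $P_n$. A component of the divisor $e=a_n$ gives a discrete valuation $v_n$ of $L$. It satisfies $v_n(P_n(e))=1$ and $v_n(P_m(e))=0$ for $m\ne n$. By quasi-finiteness, it is trivial on each field $\mathbb F^{alg}(w\setminus\{i\})$.

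Let $L'$ be generated over $L$ by the separable closures of these fields and by the roots of all $Q_m(e)$ with $m\ne n$. Then $v_n$ is unramified in $L'$, but it ramifies in the splitting field of $Q_n(e)$. So $Q_n(e)$ has no root in $L'$. Being separable, it has no root in the perfect closure of $L'$ either, and that field contains $\partial_w(d)$. ∎

### The two fields

Let $k$ be an algebraically closed difference field that is algebraic over $F_0=\mathrm{Fix}(k)$. Let $T_0$ be a transcendence basis of $F_0$. Let $T=T_0\cup T_1$ be algebraically independent and well-ordered, with $T_0$ coming first and $T_1$ of order type $\nu=(2^{|k|+\kappa})^+$.

We extend $\sigma$ from $k=\Omega_{T_0}$ to $\Omega=\Omega_T$, fixing $T$ pointwise, by recursion on $\alpha\in T_1$.

A *task* is a small set $S\subseteq T$ together with an extension of $\sigma|\Omega_S$ to $\Omega_S(X)^{alg}$ that fixes the indeterminate $X$. Since $\nu^\kappa=\nu$, we can schedule the construction so that each task is treated at some stage $\alpha$ above $S$.

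At stage $\alpha$, denote the set in the current task by $S_\alpha$. Define $\sigma$ on $\Omega_{S_\alpha\cup\{\alpha\}}$ as the task prescribes, with $\alpha$ in place of $X$. By linear disjointness, this is compatible with the earlier stages. For $\alpha\in T_0$, put $S_\alpha=\emptyset$.

Call a finite set $w$ with maximum $\alpha\in T_1$ *free* if $w\not\subseteq S_\alpha\cup\{\alpha\}$. Such a set has at least two elements. To finish stage $\alpha$, treat the free sets with maximum $\alpha$ in a well-order extending inclusion.

When we reach $w$, the automorphism is defined on a compositum of fields $\Omega_v$ with $v\not\supseteq w$, including all $v\subsetneq w$. By Lemma 2.2, this compositum meets $\Omega_w$ in $\partial_w$. The extension $\Omega_w/\partial_w$ is Galois, because $\partial_w$ is perfect. Hence *every* extension of $\sigma|\partial_w$ to $\Omega_w$ is compatible with the earlier choices.

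These extensions form a torsor under the compact metrisable group $\mathrm{Gal}(\Omega_w/\partial_w)$. Fix $d$ with support $w$. The extensions fixing $d$, if there are any, form a torsor under the open subgroup $\mathrm{Gal}(\Omega_w/\partial_w(d))$. By Lemma 3.1, the action on the roots of the $Q_n(d)$ maps this subgroup onto $\prod_{n\ge n_0}\mathbb Z/2$. That map is open and preserves Haar measure.

Sequences of density $1/2$ form a set that is both conull and meagre. Since $\Omega_w$ is countable, there is therefore an extension for which all fixed elements with support $w$ are balanced in the fixed field. There is also one for which none is.

Always make the first choice, or always make the second. We obtain difference fields $\Omega^0,\Omega^1$, with fixed fields $F^0,F^1$, such that:

> (3.1) Every element of $F^0$ with free support is balanced. No element of $F^1$ with free support is balanced.

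Each $F^\epsilon$ is a $\kappa$-saturated pseudofinite field. To see this, let $M\supseteq\Omega^\epsilon$ be a highly saturated model of ACFA. Consider the isomorphisms between algebraically closed difference subfields of $\Omega^\epsilon$ and of $\mathrm{Fix}(M)^{alg}$ that have small transcendence bases. They extend forth by saturation of $M$, and back because all tasks were treated. So they are elementary, and the required saturation transfers from $\mathrm{Fix}(M)$ to $F^\epsilon$.

**Proposition 3.2.** *Let $F$ be a $\kappa$-saturated pseudofinite field in which $F_0$ is relatively algebraically closed. Suppose there are elementary $F_0$-embeddings $f_\epsilon:F\to F^\epsilon$ for $\epsilon=0,1$. Then $F=F_0$, or $\kappa\neq\aleph_\epsilon$ and (II) holds.*

*Proof.* In each construction, write $S^+=S\cup\bigcup_{\alpha\in S}S_\alpha$. If $T_0$ is not small, put $X=T_0$. Otherwise let $X\subseteq F$ be algebraically independent of cardinality $\kappa$. Put
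$$W^\epsilon=\Big(T_0\cup\bigcup_{x\in X}\mathrm{supp}(f_\epsilon x)\Big)^+.$$

We claim that no $c\in F$ satisfies $f_\epsilon c\notin\Omega_{W^\epsilon}$ for both $\epsilon$. Suppose $c$ does. The sets $V^\epsilon=\mathrm{supp}(f_\epsilon c)^+$ are small, so some $x\in X$ satisfies $f_\epsilon x\notin\Omega_{V^\epsilon}$ for both $\epsilon$.

Fix $\epsilon$ and let $w=\mathrm{supp}(f_\epsilon(c+x))$. This set lies in the union of the supports of $f_\epsilon c$ and $f_\epsilon x$, and it contains their symmetric difference. Thus $w\not\subseteq W^\epsilon$ and $w\not\subseteq V^\epsilon$. In particular $\alpha=\max w$ lies in $T_1$. The set $S_\alpha\cup\{\alpha\}$ is contained in $W^\epsilon$ or in $V^\epsilon$, so $w$ is free. By (3.1), $c+x$ is both balanced and unbalanced in $F$. This proves the claim.

If $T_0$ is not small, then $W^\epsilon=T_0$ and the claim gives $F=F_0$.

If $T_0$ is small, the claim gives $|F|\le\kappa$. This is impossible for $\aleph_\epsilon$. Indeed, the splitting fields of the $Q_n(d)$ are linearly disjoint over $\mathbb F^{alg}(d)$, so there are $2^{\aleph_0}$ types over $\emptyset$. For uncountable $\kappa$, the field $F$ is saturated of cardinality $\kappa$. Its theory is unstable [Du], so $\kappa^{<\kappa}=\kappa$ by [S1, VIII.4.7]. ∎

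*Proof of Theorem A.* Let $U$ be a $\kappa$-closure of $K$. Apply the construction with $k=\mathrm{Fix}(K)^{alg}$, and embed $\Omega^\epsilon$ in $\mathbb U$ over $k$.

The fields $K$ and $\mathrm{Fix}(\mathbb U)$ are linearly disjoint over $\mathrm{Fix}(K)$ [C1, 2.2]. Hence $\mathrm{acl}(K\Omega^\epsilon)$ has fixed field $F^\epsilon$. In any characteristic, a difference field whose fixed field is $\kappa$-saturated and pseudofinite has a $\kappa$-closed extension with the same fixed field [C1, Lemma 3.2]. Embedding $U$ in such an extension gives an elementary embedding $\mathrm{Fix}(U)\to F^\epsilon$. Proposition 3.2 now gives (I) or (II). The converse in characteristic 0 is Chatzidakis's theorem.

For pure fields, let $\sigma$ topologically generate the absolute Galois group of $F_0$. Pseudofinite fields in which $F_0$ is relatively algebraically closed are elementarily equivalent over $F_0$. So a $\kappa$-prime model embeds in both $F^\epsilon$, and Proposition 3.2 applies. Conversely, $F_0$ itself is $\kappa$-prime in case (I), and the saturated model of cardinality $\kappa$ is $\kappa$-prime in case (II). ∎

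## 4. Proof of Theorem B

Let $\mathrm{cl}(C)$ be the set of elements of $\mathbb U$ that are transformally algebraic over $C$. It is a union of $C$-definable sets. Call a union $P$ of definable sets *stably embedded* if every definable subset of $P^m$ is definable with parameters from $P$.

The first lemma is known [CH2; see also BCHM, §2]. We include a proof valid in all characteristics.

**Lemma 4.1.** *Let $A\supseteq C$ be acl-closed and put $A_0=A\cap\mathrm{cl}(C)$. Then $\mathrm{tp}(A/A_0)\vdash\mathrm{tp}(A/\mathrm{cl}(C))$. Hence $\mathrm{cl}(C)$ is stably embedded.*

*Proof.* Let $a$ be a finite tuple in $A$. We first show that $a$ and $\sigma^na$ are algebraically independent from each other over $A_0$ for large $n$.

Put $H_n=A_0(\sigma^ia:i\ge n)^{alg}$. The locus of $a$ over $H_n$ is eventually constant, so it is defined over the difference field $H=\bigcap_nH_n$. It suffices to show that $H=A_0$.

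Let $d_n=\mathrm{trdeg}(a,\dots,\sigma^{n-1}a/A_0)$. The increments of $d_n$ are nonincreasing, so $2d_n-d_{2n}$ is eventually constant. Therefore $H_0\cap A_0(\sigma^ia:i<0)^{alg}$ has finite transcendence degree over $A_0$. For $c\in H$, this intersection contains $\sigma^{-j}c$ for all large $j$. So $c\in A\cap\mathrm{cl}(C)=A_0$, as required.

Now let $B=\mathrm{acl}(A_0b)$, with $b$ a finite tuple in $\mathrm{cl}(C)$. The canonical base of $\mathrm{tp}(b/A)$ is algebraic over $C$-conjugates of $b$, so it lies in $A_0$. Thus $A$ and $B$ are linearly disjoint over $A_0$.

Let $AB(\alpha)$ be a finite $\sigma$-stable extension of $AB$. Choose $a$ with $\alpha\in B(a)^{alg}$. For every $n$,
$$\alpha\in AB(\sigma^n\alpha)\subseteq A\cdot B(\sigma^na)^{alg}.$$
For large $n$, Lemma 2.2 over $A_0$ gives $\alpha\in A_0(a)^{alg}B\subseteq AB$. So $AB$ is its own core.

Every $A_0$-conjugate of $A$ is likewise linearly disjoint from $B$ over $A_0$. By Babbitt's theorem, it has the same type as $A$ over $B$. Consequently, an $A$-definable subset of $\mathrm{cl}(C)^m$ is $A_0$-invariant, and hence $A_0$-definable. ∎

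So canonical parameters of definable subsets of $\mathrm{cl}(C)^m$ lie in $\mathrm{cl}(C)$. For acl-closed $L\supseteq C$ and a tuple $b$ in $\mathrm{cl}(C)$, this gives
$$\mathrm{tp}(b/L\cap\mathrm{cl}(C))\vdash\mathrm{tp}(b/L),\qquad \mathrm{acl}(Lb)\cap\mathrm{cl}(C)=\mathrm{acl}(L\cap\mathrm{cl}(C),b).\tag{4.1}$$

The next proof adapts the device of moving generic elements into the base, which comes from [BHHKK].

**Lemma 4.2.** *Let $T$ be transformally independent. Let $(I_j)$ be a family of subsets of $T$, all containing one infinite set $T_0$. Then $\bigcup_j\mathrm{cl}(I_j)$ is stably embedded.*

*Proof.* By compactness it suffices to consider a definable set $X\subseteq Q_1\times\dots\times Q_n$, where $J\subseteq T$ is finite and each $Q_j$ is a $(J\cap I_j)$-definable set of tuples from $\mathrm{cl}(J\cap I_j)$. We show by induction on $n$ that $X$ is definable over $\bigcup_{j\le n}\mathrm{cl}(I_j)$. The case $n=1$ is Lemma 4.1.

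Put $Q'=Q_1\times\dots\times Q_{n-1}$ and $C=J\cap I_n$. The canonical parameters of the fibres $X_d\subseteq Q_n$, for $d\in Q'$, form a definable set of tuples from $\mathrm{cl}(C)$. By Lemma 4.1, this set is definable over a finite tuple $c$ from $\mathrm{cl}(C)$.

Both $J\setminus C$ and $T_0\setminus J$ are transformally independent over $Cc$. So some automorphism $\pi$ of $\mathbb U$ fixes $Cc$ and sends $J\setminus C$ into $T_0\setminus J$. Then $X$ and $\pi X$ have the same family of fibres, and $\pi(J\cap I_j)\subseteq I_j\cap I_n$ for every $j$.

The set $\pi X$ consists of tuples from $\mathrm{cl}(I_n)$, so it is definable over $\mathrm{cl}(I_n)$. By induction, the set
$$Y=\{(d,d')\in Q'\times\pi Q':X_d=(\pi X)_{d'}\}$$
is definable over $\bigcup_{j<n}\mathrm{cl}(I_j)$. Finally, $(d,q)\in X$ if and only if some $d'$ satisfies $(d,d')\in Y$ and $(d',q)\in\pi X$. ∎

Now assume that $\kappa^{<\kappa}=\kappa$, so that $\kappa$ is regular, and that $K$ is locally small. Let $T$ be a transformal transcendence basis of $K$. If $T$ is small, then so is $K$, and the saturated model of cardinality $\kappa$ over $K$ is the unique $\kappa$-closure. So assume $|T|\ge\kappa$.

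Fix a countably infinite $T_0\subseteq T$. For finite $w\subseteq T$, put $P_w=\mathrm{cl}(T_0\cup w)$. Then $K\cap P_w$ is small. For a family $\mathcal J$ of finite subsets of $T$, put $P_{\mathcal J}=\bigcup_{v\in\mathcal J}P_v$.

**Lemma 4.3.** *Fix $w$ and $\mathcal J$.*

1. *There is a small set $\Phi$ of formulas $\theta(x,y)$ over $K$, each implying that $x$ is a tuple from $P_w$ and $y$ a tuple from $P_{\mathcal J}$, with this property: every nonempty subset of $P_w^m$ definable over $K\cup P_{\mathcal J}$ equals $\theta(\mathbb U,d)$ for some $\theta\in\Phi$ and some $d$.*
2. *Let $U\supseteq K$ be a model and let $a$ be a finite tuple from $U\cap P_w$. Then $\mathrm{tp}(a/K\cup(U\cap P_{\mathcal J}))$ is implied by a small set of its formulas.*

*Proof.* (1) Each such set is a fibre of some formula $\theta$ of the stated kind. The canonical parameters of the nonempty fibres of $\theta$ form a $K$-definable set of tuples from $P_w$. That set is definable over the small set $K\cap P_w$. Hence fewer than $\kappa$ families of fibres occur. Choose one formula for each family.

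(2) Let $\theta\in\Phi$. By Lemma 4.2, the set $\theta(a,\mathbb U)$ is defined by a formula $\psi_\theta(y,e_\theta)$ with $e_\theta$ in $P_{\mathcal J}$. Since $P_{\mathcal J}$ is a union of $K$-definable sets, we may take $e_\theta$ in $U\cap P_{\mathcal J}$. By (1), the formulas
$$\forall y\,\big(\theta(x,y)\leftrightarrow\psi_\theta(y,e_\theta)\big),\qquad\theta\in\Phi,$$
imply the whole type. ∎

**Lemma 4.4.** *There is a $\kappa$-closed field $U$ with $K\subseteq U\subseteq\mathrm{cl}(T)$ and $|U\cap P_w|\le\kappa$ for every $w$.*

*Proof.* Call an acl-closed $L\supseteq K$ *$w$-full* if $|L\cap P_w|\le\kappa$ and $L$ realises $\mathrm{tp}(x/C)$ for all $x\in P_w$ and all small $C\subseteq L$. By (4.1), this depends only on $L\cap P_w$.

Well-order the finite subsets of $T$. Starting from $K$, we make the current field $w$-full at stage $w$, and we never change its intersection with $P_w$ afterwards. We take unions at limits.

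At the start of stage $w$, let $\mathcal J$ be the set of earlier indices. Inductively, the current field $L$ is $v$-full for $v\in\mathcal J$, and $L=\mathrm{acl}(K\cup(L\cap P_{\mathcal J}))$.

We first check that $|L\cap P_w|\le\kappa$. Each element of $L\cap P_w$ lies in a finite set $Z\subseteq P_w$ definable over $K\cup(L\cap P_{\mathcal J})$. By Lemma 4.3(1), $Z=\theta(\mathbb U,d)$ with $\theta\in\Phi$. The set of such $d$ is $L$-definable. Applying fullness one coordinate at a time, we find such a $d$ in $L$. By compactness, its coordinates lie in finitely many sets $P_v$, with $v\in\mathcal J$, that depend only on $\theta$. So there are at most $\kappa$ possibilities for $Z$.

Next, adjoin elements in $\kappa$ steps so as to realise all types of elements of $P_w$ over small subsets of the growing set $L\cap P_w$ that contain $T_0\cup w$. The bookkeeping is possible because $\kappa^{<\kappa}=\kappa$. At each step, replace $L$ by $\mathrm{acl}(Lb)$, where $b$ is chosen by Lemma 2.1.

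By that lemma and $v$-fullness, $L\cap P_v$ does not grow for $v\in\mathcal J$. By (4.1), $L\cap P_w$ keeps cardinality at most $\kappa$. This completes stage $w$.

Let $U$ be the final union, and consider a 1-type over a small subset of $U$. If it is transformally algebraic, it is realised in some $P_w$, and hence in $U$. Otherwise it is realised in $T$. So $U$ is a $\kappa$-saturated model. ∎

*Proof of Theorem B.* Let $U$ be as in Lemma 4.4, and let $N\supseteq K$ be $\kappa$-closed. The identity on $K$ is a partial elementary map from $U$ to $N$. Extend it over the sets $U\cap P_w$ in turn, enumerating each in order type at most $\kappa$.

At any step, the domain is $K\cup(U\cap P_{\mathcal J})\cup D$, with $D\subseteq U\cap P_w$ small. Apply Lemma 4.3(2) to the next element together with each finite tuple from $D$. Since $\kappa$ is regular, the type of that element over the domain is implied by a small set of formulas. Its image is therefore realised in $N$. This yields a $K$-embedding $U\to N$.

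Let $U'$ be another $\kappa$-closure. It $K$-embeds in $U$, so it also has the properties in Lemma 4.4. Run the same construction as a back-and-forth between $U\cap P_w$ and $U'\cap P_w$, for each $w$ in turn. The result is a $K$-isomorphism $U\to U'$. ∎

**Remark 4.5.** When $\kappa^{<\kappa}=\kappa$, the conjecture also fails for a field satisfying (I). Let $M$ be a saturated model of cardinality $\kappa$ and put $K=M\cap\mathrm{cl}(\emptyset)$. Then $|K|=\kappa$, and $K$ is not $\kappa$-closed. By Lemma 4.1, the type over $K$ of each finite tuple from $M$ is implied by countably many formulas. Enumerating $M$ in order type $\kappa$ shows that it is a $\kappa$-closure of $K$.

## 5. Non-existence in characteristic $p$

We show that every proper $\kappa$-closed extension of a suitable $K$ contains a pair of vector spaces with a definable bilinear pairing. We then build two $\kappa$-closed extensions in which such pairings behave incompatibly.

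Write $\varphi(x)=x^p$, $\wp(x)=x^p-x$ and $\sigma'=\varphi\sigma^{-1}$. For $s\ne0$ and $\tau\in\{\sigma,\sigma'\}$, put
$$G^\tau_s=\{x:\tau x=s\,\wp x\},\qquad A_s=G^\sigma_s,\qquad B_s=G^{\sigma'}_{-s}.$$
These are $\mathbb F_p$-vector spaces. The pair $(A_1,B_1)$ is Example 6.5 of [CH1].

The substitution $(\sigma,s)\mapsto(\sigma',-s)$ is an involution exchanging $A_s$ and $B_s$. It changes neither acl nor types. We call an element *generic* if it is transformally transcendental over $\mathbb F_p$.

Let $E\subset E'$ be acl-closed sets with $\mathrm{trdeg}(E'/E)=1$. Define the *$\tau$-degree* of $E'/E$ as
$$[E(x,\tau x):E(\tau x)]\,/\,[E(x,\tau x):E(x)],\qquad x\in E'\setminus E.$$
It does not depend on $x$, because degrees multiply in towers and are preserved by $\tau$. If $\tau x$ is a polynomial of degree $d$ in $x$, the $\tau$-degree is $d$. In particular, for $s\in E$:

> (5.1) A new point of $A_s$ generates an extension of $\sigma$-degree $p$. A new point $y$ of $B_s$ generates one of $\sigma$-degree $1$, since $y^p=-\sigma(s)\wp(\sigma y)$.

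### 5.1. The algebra of $A_s$ and $B_s$

**Lemma 5.1.** *Let $E\ni s$ be acl-closed and let $x\in G_s^\tau\setminus E$. Let $M$ be a finite extension of $E(x)$ with $\tau M\subseteq M$. Then $M=E(z)$ for some $z$ with*
$$\tau z=az^p+bz+c,\qquad a,b,c\in E,\quad ab\ne0.$$
*Moreover, for $s'\in E^\times$, each $x'\in G_{s'}^\tau\cap(M\setminus E)$ is an additive polynomial in $z$ plus a constant.*

*Proof.* Compare the towers $M\supseteq E(x)\supseteq E(\tau x)$ and $M\supseteq\tau M\supseteq E(\tau x)$. They show that $M/\tau M$ is separable of degree $p$. The two fields have the same genus $g$.

The number of poles of $x$ in $M$ equals the number of poles of $\tau x$ in $\tau M$. Since $\tau x=s\wp x$, the former are exactly the places above the latter. So each pole of $x$ is totally, hence wildly, ramified, and contributes at least $p$ to the different.

By Riemann–Hurwitz, the different has degree $(p-1)(2-2g)<2p$. Thus $g=0$ and there is exactly one wildly ramified place. It is the only pole of $x$, and likewise the only pole of $x'$.

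Choose a generator $z$ of $M$ with its pole at this place. Then $\tau z=f(z)$ for a polynomial $f$ of degree $p$. Also $x'=G(z)$ for a polynomial $G$ satisfying $G^\tau(f)=s'(G^p-G)$.

Write $G=H^{p^j}$ with $H'\ne0$. Taking $p^j$-th roots and differentiating gives
$$(H^\tau)'(f)\,f'=-s'^{\,1/p^j}H'.$$
Comparing degrees shows that $f'$ is a nonzero constant. Taking $x'=x$, we conclude that $f=az^p+bz+c$ with $ab\ne0$.

Let $G_1$ be the sum of the monomials of $G$ whose degree is not in $\{0,1,p,p^2,\dots\}$. Then $G_1^\tau(f)-s'(G_1^p-G_1)$ is additive up to a constant. Suppose $G_1\neq0$, and write $G_1=H^{p^j}$ with $H'\ne0$. Then $H'$ is nonconstant, because $H$ has no linear term. Taking roots and differentiating shows that $b\,(H^\tau)'(f)+s'^{\,1/p^j}H'$ is constant. This is impossible by degrees, so $G_1=0$. ∎

For $x\in A_s$ and $y\in B_s$, choose $W$ with $\wp W=-\sigma(x)\,\wp y$, and put
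$$\langle x,y\rangle=\sigma W-W-y\,\sigma x.$$
The identities $\sigma^2x=\sigma(s)\wp(\sigma x)$ and $\sigma(s)\wp(\sigma y)=-y^p$ give $\wp\langle x,y\rangle=0$. So this is an $\mathbb F_p$-valued bilinear pairing, independent of the choice of $W$.

The involution preserves the pairing. Indeed, it replaces $W$ by $-W$ and gives the value $-\sigma'W+W-x\sigma'y$. Applying $\sigma$ to this element of $\mathbb F_p$ gives $-W^p+\sigma W-y^p\sigma x=\langle x,y\rangle$.

**Lemma 5.2.** *Let $E\ni s$ be acl-closed. The type over $E$ of $x\in A_s\setminus E$ is determined by the functional $\langle x,\cdot\rangle$ on $B_s(E)$, and every linear functional occurs. The same holds with $A_s$ and $B_s$ exchanged.*

*Proof.* By symmetry, it suffices to treat $A_s$. Put $x_n=\sigma^{-n}x$ and $L=\bigcup_nE(x_n)$. The isomorphism type of the difference field $L$ over $E$ does not depend on $x$.

Let $V\subseteq L/\wp L$ be the increasing union of the images of the sets $Ex_n$. Let $\tilde L$ be the corresponding Artin–Schreier extension. Its Galois group is $\mathrm{Hom}(V,\mathbb F_p)$.

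*The field $\tilde L$ contains the core of $L$.* Let $L(u)$ be finite, separable and $\sigma$-stable. For large $n$, the field $M=E(x_n,u)$ satisfies $\sigma M\subseteq M$. By Lemma 5.1, after translating $z$, we have $M=E(z)$ and $x_n=g(z)$ with $g$ additive and separable. So $M/E(x_n)$ is Galois, with group $\ker g$ acting by translations. It is generated by its subextensions of degree $p$. Each of these comes from an additive polynomial of degree $p$, so it is generated by a root of $\wp Y=bx_n$ for some $b\in E$.

*The invariants of $V$.* Define an additive map $\Theta:E\to E$ by $\Theta b=\sigma((bs)^{1/p}-bs)$. Then $b\,\sigma x\equiv\sigma^{-1}(\Theta b)\,x$ modulo $\wp E(x)$. Hence
$$\sigma[b\,\sigma x]=[(\Theta b)\,\sigma x].$$
A nonzero $E$-multiple of $x_n$ is not in $\wp E(x_n)$. Iterating the congruence therefore shows that $[b\,\sigma x]=0$ exactly when $\Theta^nb=0$ for some $n$.

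Every $\sigma$-invariant class in $V$ has the form $[b\,\sigma x]$. Replacing $b$ by $\Theta^nb$ for large $n$, we get a unique such representative with $\Theta b=b$. Write $b=\sigma'(y)/s$ with $y\in E$. Then $\Theta b=-\wp y$, so $\Theta b=b$ exactly when $y\in B_s$. Thus $y\mapsto[-\sigma(x)\wp y]$ is an isomorphism $B_s(E)\to V^\sigma$.

*Conclusion.* Two extensions of $\sigma$ to $\tilde L$ differ by some $\psi\in\mathrm{Hom}(V,\mathbb F_p)$, and every $\psi$ occurs. They are conjugate exactly when $\psi$ lies in the image of the transpose of $\sigma-1$, that is, when $\psi$ vanishes on $V^\sigma$. Their functionals $\langle x,\cdot\rangle$ differ by $\psi|V^\sigma$. Babbitt's theorem finishes the proof. ∎

Let $\mathbb U(\varphi)$ be the skew field of fractions of the ring $\mathbb U[\varphi]$ of additive polynomials. Write $s\approx_\tau s'$ if some nonzero $\rho\in\mathbb U(\varphi)$ satisfies
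$$\rho^\tau s(\varphi-1)=s'(\varphi-1)\rho.\tag{5.2}$$
This is an equivalence relation, unaffected by changing the signs of both $s$ and $s'$. Write $s\approx s'$ if $s\approx_\sigma s'$ or $s\approx_{\sigma'}s'$.

**Lemma 5.3.**

1. *Let $E\ni s,s'$ be acl-closed, let $x\in G^\tau_s\setminus E$, and let $x'\in G^\tau_{s'}\cap(\mathrm{acl}(Ex)\setminus E)$. Then $s\approx_\tau s'$.*
2. *If $s\approx s'$, then $\sigma(r)/r=s'/s^{p^i}$ for some $i\in\mathbb Z$ and some nonzero $r\in\mathrm{acl}(s,s')$.*
3. *If $s=s'$ is generic in (1), then $x'\in\mathbb F_px+E$.*

*Proof.* (1) Apply Lemma 5.1 to $M=E(x,x')$. Up to constants, $x=g(z)$ and $x'=h(z)$ with $g,h$ additive. Then
$$g^\tau(a\varphi+b)=s(\varphi-1)g,\qquad h^\tau(a\varphi+b)=s'(\varphi-1)h.$$
So $\rho=hg^{-1}$ satisfies (5.2).

(2) Let $\rho$ satisfy (5.2). It has an ascending expansion in $\mathbb U((\varphi))$ and a descending expansion in $\mathbb U((\varphi^{-1}))$. The coefficients of either expansion $\sum r_i\varphi^i$ satisfy
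$$s^{p^i}\tau(r_i)-s'r_i=s^{p^{i-1}}\tau(r_{i-1})-s'r_{i-1}^p.\tag{5.3}$$
A field automorphism of $\mathbb U$ fixing one set of coefficients fixes $\rho$, and hence fixes the other set. So each set is algebraic over the field generated by the other.

Put $C=\mathrm{acl}(s,s')$. Adjoin the ascending coefficients to $C$ one at a time, taking algebraic closures. By (5.3), each proper step has transcendence degree 1 and $\tau$-degree 1.

Suppose some descending coefficient is not in $C$, and let $r$ be the first such coefficient. By (5.3), $\tau r=a_0r^p+b_0$ with $a_0,b_0\in C$ and $a_0\neq0$. The step of the tower at which $r$ appears then has $\tau$-degree $p$, a contradiction. So all coefficients of both expansions lie in $C$.

If $\tau=\sigma$, the lowest nonzero ascending coefficient is the required $r$. If $\tau=\sigma'$, the highest nonzero descending coefficient $r_i$ satisfies $s^{p^i}\sigma'(r_i)=s'r_i^p$, and $r=1/\sigma'(r_i)$ works.

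(3) The elements $\tau^js$, for $j\in\mathbb Z$, form a transcendence basis of $C$. So supports are finite subsets of $\mathbb Z$, and $\tau$ shifts them by one.

We show by induction that each ascending coefficient $r_i$ lies in $\mathbb F_p^{alg}$. Suppose $r_{i-1}$ does. By (5.3), the support $J$ of $r_i$ satisfies $J+1\subseteq J\cup\{0\}$ and $J\subseteq(J+1)\cup\{0\}$. If $J$ were nonempty, we would have $\max J=-1$ and $\min J=0$. So $J$ is empty.

Now compare powers of $s$ in (5.3). This gives $r_i=0$ for $i\ne0$, and $r_0=\tau r_0=r_0^p$. Thus $\rho\in\mathbb F_p$, and $h=\rho g$. ∎

### 5.2. Choosing independent parameters

Assume that $K$ contains algebraically independent fixed elements $k_n$, for $n<\omega$. We need the following observation.

> (5.4) Let $D$ be acl-closed, let $k\notin D$ be fixed by $\sigma$, and let $t,t',s'\in D$ with $s'\neq0$. Then $t+k\not\approx s'$. Moreover, $t+k\approx t'+k$ implies $t'\in\mathrm{acl}(t)$.

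To prove it, suppose $\sigma(r)/r=h\in D(k)$, with $r$ algebraic of degree $m$ over $D(k)$. The constant term $N$ of the minimal polynomial of $r$ satisfies $\sigma(N)/N=h^m$. Hence the orders of $h$ sum to zero along each $\sigma$-orbit in $\mathbb A^1(D)$. Apply this to Lemma 5.3(2), after taking a $p$-power if $i<0$. The pole at $-t$ must be cancelled by a zero in the same orbit. Both assertions follow.

Say that $s$ is *foreign* to an acl-closed set $E$ if:

- $s\not\approx s'$ for every nonzero $s'\in E$; and
- $A_s$ and $B_s$ have only countably many points in $\mathrm{acl}(Ed)$, for each finite tuple $d$.

**Lemma 5.4.** *Let $E$ be acl-closed and contain all the $k_n$, and let $t\notin E$. Then $t+k_n$ is foreign to $E$ for all but finitely many $n$.*

*Proof.* Choose a finite tuple $c$ in $E$ such that $t$ is independent from $E$ over $c$. By supersimplicity, only finitely many $k_n$ lie in $\mathrm{acl}(c)$. Let $k$ be any other one.

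Let $t'$ be an $E$-conjugate of $t$ that is independent from $t$ over $E$. Then $k\notin\mathrm{acl}(c,t,t')$ and $t'\notin\mathrm{acl}(t)$. By (5.4),
$$t+k\not\approx t'+k.\tag{5.5}$$
If $t+k\approx_\tau s'$ with $s'\in E$, then also $t'+k\approx_\tau s'$, contradicting (5.5). This proves the first condition.

For the second, we may assume that $d$ contains $t$. Choose a countable acl-closed $C\subseteq E$ containing $k$, with $d$ independent from $E$ over $C$. It suffices to show that every point $x$ of $A_{t+k}$ or $B_{t+k}$ in $\mathrm{acl}(Ed)$ lies in $\mathrm{acl}(Cd)$.

Suppose not, and choose a finite tuple $e$ in $E$ with $x\in\mathrm{acl}(ed)$. Take $E$-independent conjugates $(d_i,t_i,x_i)_{i<\omega}$ of $(d,t,x)$ over $E$. Put $D=\mathrm{acl}(C,d_0,d_1,\dots)$.

By independence, $D\cap\mathrm{acl}(Ed_i)=\mathrm{acl}(Cd_i)$. So each $x_i$ lies in $\mathrm{acl}(De)\setminus D$. By supersimplicity, the $x_i$ are not independent over $D$. Each generates an extension of transcendence degree 1. Hence, for some $j<m$,
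$$x_m\in\mathrm{acl}(D,x_0,\dots,x_j)\setminus\mathrm{acl}(D,x_0,\dots,x_{j-1}).$$
Lemma 5.3(1) gives $t_j+k\approx t_m+k$, contradicting (5.5). ∎

**Lemma 5.5.** *Let $Z\subseteq\omega$ be infinite. Let $M,E_1,\dots,E_m$ be acl-closed sets containing all the $k_n$. There is a set $\Sigma\subseteq M$ of generic elements such that:*

- *distinct elements of $\Sigma$ are not related by $\approx$;*
- *each element of $\Sigma$ is foreign to each $E_i$;*
- *for each generic $t\in M\setminus\bigcup_iE_i$, we have $t+k_n\in\Sigma$ for infinitely many $n\in Z$.*

*Proof.* We use induction on $|M|$, for all $m$ at once.

If $M$ is countable, list the relevant elements $t$, each infinitely often. At each step add $t+k_n$ to $\Sigma$, where $n\in Z$ is new, $t+k_n$ is foreign to every $E_i$, and $k_n$ is outside the acl-closure of $t$ and the finitely many earlier choices. Lemma 5.4 and supersimplicity provide such an $n$. The first condition follows from (5.4).

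Otherwise write $M$ as a continuous increasing union of smaller acl-closed sets $M_\gamma$ containing the $k_n$. Apply the induction hypothesis to $M_0$ with the list $E_1,\dots,E_m$. Apply it to each $M_{\gamma+1}$ with the list $E_1,\dots,E_m,M_\gamma$. Take the union of the resulting sets. ∎

### 5.3. Prescribing the pairings

**Proposition 5.6.** *Let $\lambda^{<\kappa}=\lambda\geq\kappa$. Let $\Gamma:\lambda\times\lambda\to\mathbb F_p$ be any function, and let $Z\subseteq\omega$ be infinite. There are a $\kappa$-closed $N\supseteq K$ and a set $\Sigma\subseteq N$ with the following properties.*

1. *For each generic $t\in N\setminus K$, we have $t+k_n\in\Sigma$ for infinitely many $n\in Z$.*
2. *For each $s\in\Sigma$ there are a final segment $I$ of $\lambda$, small sets $S_\alpha\subseteq I$, and decompositions*
$$A_s(N)=A^0\oplus\bigoplus_{\alpha\in I}\mathbb F_px_\alpha,\qquad B_s(N)=B^0\oplus\bigoplus_{\alpha\in I}\mathbb F_py_\alpha.$$
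*Here $A^0,B^0$ are countable, and $\langle x_\alpha,y_\beta\rangle=\Gamma(\alpha,\beta)$ unless $\beta\in S_\alpha$ or $\alpha\in S_\beta$.*

*Proof.* Start with $L=K$ and $\Sigma=\emptyset$. Each step replaces the current field $L$ by $L'=\mathrm{acl}(Lb)$ for a single element $b$. It then enlarges $\Sigma$ by Lemma 5.5, applied with $M=L'$ and $E_1=L$. We take unions at limits. This ensures (1), and distinct elements of $\Sigma$ are never related by $\approx$.

When $s$ enters $\Sigma$, the spaces $A^0=A_s(L')$ and $B^0=B_s(L')$ are countable, since $s$ is foreign to $L$.

The steps are grouped into rounds $\alpha<\lambda$. For $s\in\Sigma$, let $I$ be the set of rounds that start after $s$ enters. Fix a list of triples $(S_\alpha,\psi_\alpha,\psi'_\alpha)_{\alpha\in I}$. Here $S_\alpha\subseteq I\cap\alpha$ is small, and $\psi_\alpha,\psi'_\alpha$ are functionals on $B^0\oplus\mathbb F_p^{(S_\alpha)}$ and $A^0\oplus\mathbb F_p^{(S_\alpha)}$ respectively. Since $\lambda^{<\kappa}=\lambda$, we can make every such triple occur cofinally often.

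Round $\alpha$ has two parts.

*First part.* For each $s$ present at the start of the round, use Lemma 5.2 twice.

- Adjoin a new $x_\alpha\in A_s$. Its functional is $\psi_\alpha$ on the span of $B^0$ and the $y_\beta$ with $\beta\in S_\alpha$. It takes the value $\Gamma(\alpha,\beta)$ on each other $y_\beta$ with $\beta<\alpha$.
- Adjoin a new $y_\alpha\in B_s$ in the same way, using $\psi'_\alpha$ and the values $\Gamma(\beta,\alpha)$ for $\beta\le\alpha$.

By Lemma 5.3(3), each such step adds exactly one dimension to the intended space. By Lemma 5.3(1) and (5.1), it changes no other space attached to the current $\Sigma$.

*Second part.* Consider in turn all 1-types $q$ over small subsets of the field present at the start of the round. Call $b\models q$ *admissible* if $\mathrm{acl}(Lb)\setminus L$ contains no point of $A_s\cup B_s$ for any $s$ in the current $\Sigma$. Adjoin an admissible realisation if there is one.

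The final union $N$ satisfies (2). It remains to prove that $N$ is $\kappa$-closed.

By Lemma 5.2 and the choice of the lists, $N$ realises $\mathrm{tp}(x/C)$ whenever $s\in\Sigma$, $x\in A_s\cup B_s$ and $C\subseteq N$ is small. Let $q$ be a 1-type over a small subset of $N$. Choose $b\models q$ by Lemma 2.1, applied to $N$. Then $\mathrm{acl}(Nb)\setminus N$ contains no point of $A_s\cup B_s$ for any $s\in\Sigma$.

Choose a small $C\subseteq N$ containing the domain of $q$, with $b$ independent from $N$ over $C$. Since $\mathrm{cf}\,\lambda\ge\kappa$, some round starts with a field containing $C$. When $q$ was considered in that round, the current field $L$ satisfied $\mathrm{acl}(Lb)\cap N=L$. So $b$ was admissible, and $q$ was realised. Thus $N$ is a $\kappa$-saturated model. ∎

### 5.4. Proof of the first assertion of Theorem C

The hypotheses give $\lambda^{<\kappa}=\lambda$. Suppose that $U\ne K$ is a $\kappa$-closure of $K$. By Theorem A, $\mathrm{Fix}(K)$ satisfies (I), so the elements $k_n$ exist.

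There is a generic $t\in U\setminus K$. Indeed, take $a\in U\setminus K$, and take $g\in U$ transformally transcendental over $a$. One of $g$ and $g+a$ will do.

Apply Proposition 5.6 with $\Gamma^0=0$ and $Z=\omega$, obtaining $(N^0,\Sigma^0)$. Let $f_0:U\to N^0$ be a $K$-embedding. The set
$$Z=\{n:f_0(t)+k_n\in\Sigma^0\}$$
is infinite. Apply the proposition again, with this $Z$ and with the matrix $\Gamma^1$ of a form witnessing $(*)_\lambda$. We obtain $(N^1,\Sigma^1)$ and a $K$-embedding $f_1:U\to N^1$.

For some $n\in Z$, the element $s=t+k_n$ satisfies $f_\epsilon(s)\in\Sigma^\epsilon$ for both $\epsilon$.

**Claim.** The spaces $A_s(U)$ and $B_s(U)$ have dimension at least $\lambda$.

Both have dimension at least $\kappa$, by saturation. By Lemma 5.2, every functional on a small subspace of either space is induced by an element of the other. That element can be chosen outside any given small set. For regular $\kappa$, this gives dimension at least $2^{<\kappa}=\lambda$.

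Let $\kappa$ be singular, and suppose that $A_s(U)$ is a union of small subspaces $X_i$, for $i<\mathrm{cf}\,\kappa$. Choose linearly independent $y_i\in B_s(U)$ with $y_i$ orthogonal to $X_i$. Then choose $x\in A_s(U)$ with $\langle x,y_i\rangle=1$ for all $i$. This $x$ lies in no $X_i$, a contradiction. So the dimension is at least $\kappa^+=\lambda$. The argument for $B_s(U)$ is symmetric, and the claim follows.

Now recursively choose nonzero $u_i\in A_s(U)$ and $v_i\in B_s(U)$, for $i<\lambda$. For both $\epsilon$, we require that:

- $f_\epsilon u_i$ and $f_\epsilon v_i$ have zero components in $A^0$ and $B^0$;
- the finite sets $w_i^\epsilon\subseteq\lambda$ of indices occurring in $f_\epsilon u_i$ or $f_\epsilon v_i$ are pairwise disjoint.

At each step we need a nonzero vector in the kernel of a linear map to a space of dimension $<\lambda$. The claim provides one.

Let $h(j)$ be the set of $i\ne j$ such that $w_i^\epsilon$ meets $S^\epsilon_\beta$ for some $\epsilon$ and some $\beta\in w_j^\epsilon$. Then $|h(j)|<\kappa<\lambda$. By Hajnal's free set theorem [Ha], there is $H\subseteq\lambda$ of cardinality $\lambda$ with $i\notin h(j)$ for all $i,j\in H$.

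Extend each $\Gamma^\epsilon$ bilinearly. For distinct $i,j\in H$ we have
$$0=\Gamma^0(f_0u_i,f_0v_j)=\langle u_i,v_j\rangle=\Gamma^1(f_1u_i,f_1v_j).$$
Split $H$ into two sets $H_0,H_1$ of cardinality $\lambda$. The spans of $\{f_1u_i:i\in H_0\}$ and $\{f_1v_j:j\in H_1\}$ have dimension $\lambda$ and are $\Gamma^1$-orthogonal. This contradicts $(*)_\lambda$. ∎

## 6. The hypothesis $(*)_\lambda$ and Corollary D

Forms of this kind are familiar from the study of extraspecial groups; see [SS]. We give the two constructions we need.

The principle $\mathrm{Pr}_1(\lambda,\lambda,\mu,\omega)$ asserts that there is a colouring $c:[\lambda]^2\to\mu$ with the following property. For each $\xi<\mu$, every family of $\lambda$ pairwise disjoint finite subsets of $\lambda$ has distinct members $a,b$ such that $c$ is constantly $\xi$ on $a\times b$.

**Lemma 6.1.** *The statement $(*)_\lambda$ holds in each of these cases:*

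1. *$\lambda=\nu^+=2^\nu$ for an infinite $\nu$;*
2. *$\lambda$ is regular, $\aleph_0\le\mu<\lambda\le2^\mu$, and $\mathrm{Pr}_1(\lambda,\lambda,\mu,\omega)$ holds.*

*Proof.* (1) List the $\nu$-dimensional subspaces of $\mathbb F_p^{(\lambda)}$ as $W_\gamma$, for $\gamma<\lambda$. Choose functionals $\Gamma(\cdot,\beta)$ recursively. For each $\gamma<\beta$, require that the restriction of $\Gamma(\cdot,\beta)$ to $W_\gamma$ differs from that of every linear combination of the earlier functionals. There are at most $\nu$ requirements, so we can meet them on linearly independent vectors chosen from the relevant spaces $W_\gamma$.

Let $X,Y$ have dimension $\lambda$. Then $X$ contains some $W_\gamma$, and $Y$ contains a vector whose largest index exceeds $\gamma$. That vector is not orthogonal to $W_\gamma$.

(2) Choose distinct points $r_\alpha\in2^\mu$, for $\alpha<\lambda$. List all pairs of basic clopen subsets of $2^\mu$ as $(O_\xi,O'_\xi)_{\xi<\mu}$. Put $\Gamma(\alpha,\beta)=1$ if $\alpha\neq\beta$ and $(r_\alpha,r_\beta)\in O_\xi\times O'_\xi$ for $\xi=c(\{\alpha,\beta\})$. Otherwise put $\Gamma(\alpha,\beta)=0$.

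Given $X,Y$ of dimension $\lambda$, choose nonzero $u_i\in X$ and $v_i\in Y$, for $i<\lambda$, whose joint supports $w_i$ are pairwise disjoint. Pick $\alpha_i$ in the support of $u_i$ and $\beta_i$ in the support of $v_i$.

Since $\mu<\lambda$ and $\lambda$ is regular, we may thin the family so that one pair $(O_\xi,O'_\xi)$ isolates $r_{\alpha_i}$ and $r_{\beta_i}$ respectively within $\{r_\gamma:\gamma\in w_i\}$, for every $i$. Choose $i\ne j$ with $c$ constantly $\xi$ on $w_i\times w_j$. Then $\Gamma(u_i,v_j)$ has exactly one nonzero term. ∎

*End of the proof of Theorem C.* We have $\aleph_1\le\kappa<\lambda\le2^\kappa$.

For regular $\lambda\ge\aleph_2$, the principle $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\omega)$ holds if $\lambda$ has a nonreflecting stationary subset [R1, extending work of Shelah]. In particular, it holds if $\lambda$ is the successor of a regular cardinal. It also follows from $\square(\lambda)$ [R2], which holds unless $\lambda$ is weakly compact in $L$ [To]. So Lemma 6.1(2), with $\mu=\kappa$, gives cases 1 and 2.

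For singular $\nu$, the principle $\mathrm{Pr}_1(\nu^+,\nu^+,\mathrm{cf}\,\nu,\omega)$ holds [S2, Chapter II, §4]. Lemma 6.1(2) with $\mu=\aleph_0$, together with case 1, therefore gives case 3. Case 4 is Lemma 6.1(1). ∎

*Proof of Corollary D.* Suppose $\kappa^{<\kappa}=\kappa$. In characteristic $p$, let $T$ be transformally independent of any cardinality $\ge\kappa$, and put $K=\mathrm{acl}(T)$.

For finite $w\subseteq T$, the set $T\setminus w$ is transformally independent over $\mathrm{cl}(w)$. Hence $K\cap\mathrm{cl}(w)=\mathrm{acl}(w)$ is countable. So $K$ is locally small, and it has a $\kappa$-closure by Theorem B. Its fixed field is countable, so it is not $\kappa$-closed.

Under GCH, a regular $\kappa$ satisfies $\kappa^{<\kappa}=\kappa$. A singular $\kappa$ satisfies $\kappa^{<\kappa}=\kappa^+=2^\kappa$, so case 4 of Theorem C applies.

Finally, $\aleph_1^{<\aleph_1}=2^{\aleph_0}$. Under CH the counterexample above applies. If $2^{\aleph_0}$ is a larger successor cardinal, case 3 of Theorem C applies. ∎
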